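\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Discreteness of gradient exponents]{Discreteness of \L ojasiewicz gradient exponents on a fixed singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fm}{\mathfrak{m}}

\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\begin{abstract}
We prove that the \L ojasiewicz gradient exponents of all holomorphic functions on a fixed analytic germ accumulate only at one, with no assumption on the critical locus. On a smooth germ of given dimension, a bound on the exponent leaves only finitely many Milnor fibrations and gives a sharp bound on their Betti numbers.
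\end{abstract}

\maketitle

\section{Introduction}
A holomorphic function $f$ vanishing at the origin of $\bC^n$ satisfies the gradient inequality $|f|^\theta\le C|df|$ of \L ojasiewicz \cite{Lo65} near the origin, for some $\theta<1$. The least such $\theta$ is the \textit{gradient exponent} $\theta(f)$. It is a rational number by Lejeune-Jalabert and Teissier \cite{LT08}. For a function on an analytic germ $X\subset\bC^n$, one obtains the exponent $\theta_X(f)$ by restricting $df$ to the tangent spaces of $X$. It is convenient to use also
\begin{align*}
L_X(f):=\frac{\theta_X(f)}{1-\theta_X(f)},
\end{align*}
written $L(f)$ when $X=\bC^n$. The definitions are detailed in Section \ref{sec:exponent}.

It is an old problem to find which rational numbers occur as $L(f)$ in a given dimension, see the survey \cite{T12}. Suppose that $f$ has an isolated critical point. Then Teissier \cite{T77} computed $L(f)$ on a polar curve and identified it with the best exponent in $|x|^L\le C|df|$. P\l oski \cite{Pl88} bounded the numerator of $L(f)$ by the Milnor number, which is at most $\lfloor L(f)\rfloor^n$. Hence these values form a discrete set. Finer restrictions for plane curves are given in \cite{GP03}, \cite{Pl88}.

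A non-isolated critical point has infinite Milnor number and is not finitely determined. In this case the exponent has been studied in two variables \cite{NPH17}, under non-degeneracy conditions \cite{O20} and by means of polar curves \cite{MPT21}. To our knowledge, it was not known whether the values are discrete for $n\ge3$. Our main theorem settles this for every function on every germ.

\begin{theorem}\label{thm:discrete}
Let $0\in X\subset\bC^n$ be a reduced analytic germ of pure positive dimension. Then the set
\begin{align*}
\{\theta_X(f)\mid f\in\bC\{x_1,\ldots,x_n\},\ f(0)=0,\ \textrm{$f\not\equiv0$ on each branch of $X$}\}
\end{align*}
has only finitely many elements in $[0,\theta]$ for each $\theta<1$.
\end{theorem}

The statement fails for real analytic functions in two variables (Remark \ref{rmk:real}). Nor does it come from finite determinacy, since functions with the same exponent may agree to an arbitrarily high order without being equivalent (Remark \ref{rmk:unbounded}).

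On a smooth germ, P\l oski's estimate survives without the Milnor number. We write $\fm$ for the maximal ideal of $\bC\{x_1,\ldots,x_n\}$.

\begin{theorem}\label{thm:smooth}
Let $0\neq f\in\fm^2$. Then $L(f)=a/c$ for some positive integers
\begin{align*}
a\le\lfloor L(f)\rfloor^n,\qquad c\le\lfloor L(f)\rfloor^{n-1}.
\end{align*}
\end{theorem}

These bounds are asymptotically sharp for each $n$, see Remark \ref{rmk:sharp}.

Theorems \ref{thm:discrete} and \ref{thm:smooth} are proved in Section \ref{sec:discrete}. The exponent is computed by a divisor on a blow-up of the conormal space of $X$. We describe a neighbourhood of a general point of this divisor in Section \ref{sec:chart}. Its centre need not be the origin, and we truncate $f$ at a general point of the centre. The truncation may change the critical locus and the exponent, but it preserves the leading term of the gradient along this one divisor. Both $a$ and $c$ then count isolated solutions of equations of bounded degree.

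In Section \ref{sec:ext}, we apply truncation to the topology of $f$. By the work of Kuiper \cite{Kp72}, Kuo \cite{Ku69}, Chang and Lu \cite{CL73} and Teissier \cite{T77}, an isolated critical point is topologically determined by its jet of order $\lfloor L(f)\rfloor+1$. The same order controls the Milnor fibration in general.

\begin{theorem}\label{thm:milnor}
Fix positive integers $n$ and $k$, and consider the non-zero $f\in\fm^2$ with $L(f)<k$.
\begin{enumerate}
\item\label{itm:determinacy}
Two such functions which are congruent modulo $\fm^{k+1}$ have isomorphic Milnor fibrations.
\item\label{itm:finite}
Their Milnor fibrations fall into finitely many isomorphism classes.
\item\label{itm:betti}
The reduced Betti numbers of the Milnor fibre $F_f$ satisfy $\tilde b_i(F_f)\le(k-1)^{i+1}$ for $0\le i\le n-1$.
\end{enumerate}
\end{theorem}

For each $i$, the bound in (\ref{itm:betti}) is attained by $x_1^k+\cdots+x_{i+1}^k$.

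All spaces are complex analytic unless otherwise stated. For $v,w\in\bC^n$ we write $v\cdot w=\sum_iv_iw_i$.

\section{Gradient exponents}\label{sec:exponent}
Let $X$ and $f$ be as in Theorem \ref{thm:discrete}. We represent them on an open neighbourhood $U$ of $0\in\bC^n$ such that every irreducible component of $X$ contains $0$. Then $f$ is constant on no component. For a smooth point $x\in X$, let $|df|_X(x)$ denote the norm of the restriction of $df(x)$ to $T_xX$. The \textit{gradient exponent} $\theta_X(f)$ is the infimum of the numbers $\theta>0$ such that
\begin{align}\label{eqn:gradient}
|f|^\theta\le C|df|_X
\end{align}
holds at the smooth points of $X$ near $0$ for some constant $C$.

We recall the computation of this number by a normalised blow-up, following \cite{LT08}. The \textit{conormal space} $T\subset U\times\bC^n$ is the closure of the set of pairs $(x,\omega)$ such that $x$ is a smooth point of $X$ and the covector $\omega$ annihilates $T_xX$. It is an analytic set of pure dimension $n$, on whose smooth locus the form $\omega\cdot dx$ vanishes. When $X=U$, it is just $U\times\{0\}$. Define $\sigma=(\sigma_1,\ldots,\sigma_n)\colon T\to\bC^n$ by $\sigma_i=\omega_i+\partial f/\partial x_i$. Regarding $f$ as a function on $T$, we have
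\begin{align}\label{eqn:df}
df=\sigma\cdot dx.
\end{align}
In particular, $\sigma$ vanishes identically on no component of $T$.

The number $|df|_X(x)$ is the minimum of $|\sigma|$ on the fibre of $T$ over $x$. Hence (\ref{eqn:gradient}) is equivalent to $|f|^\theta\le C|\sigma|$ on the part of $T$ over a neighbourhood of $0$. This is a condition only near the point $o=(0,-df(0))$, since $|\sigma|$ is bounded away from zero elsewhere. Thus $\theta_X(f)=0$ if $o\notin T$. From now on we assume $o\in T$, which for $X=U$ means $f\in\fm^2$.

Let $\pi\colon Y\to T$ be the normalised blow-up of the ideal $(\sigma_1,\ldots,\sigma_n)$. We keep the same symbols for functions pulled back to $Y$. The map $\psi=[\sigma]\colon Y\to\bP^{n-1}$ is holomorphic, and $(\pi,\psi)\colon Y\to T\times\bP^{n-1}$ is finite. By an \textit{exceptional divisor} we mean an irreducible component $E$ of the hypersurface $\{\sigma=0\}\subset Y$ which meets $\pi^{-1}(o)$. There are finitely many of them. Let $a_E\ge1$ be the order along $E$ of the ideal $(\sigma_1,\ldots,\sigma_n)$, and $b_E$ the order of $f$. By (\ref{eqn:df}), $f$ is constant on $E$, hence zero, and $b_E>a_E$.

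Let $h$ be a local generator of $(\sigma_1,\ldots,\sigma_n)$ on $Y$. Since $\pi$ is proper and $Y$ is normal, $|f|^r\le C|\sigma|^s$ holds near $o$ for positive integers $r,s$ if and only if $f^r/h^s$ is holomorphic near each point of $\pi^{-1}(o)$. This means $rb_E\ge sa_E$ for all $E$. Therefore
\begin{align}\label{eqn:max}
\theta_X(f)=\max_E\frac{a_E}{b_E},\qquad L_X(f)=\max_E\frac{a_E}{b_E-a_E},
\end{align}
and (\ref{eqn:gradient}) holds with $\theta=\theta_X(f)$. If $X=U$ and $f$ has multiplicity $m$, then a general line through $0$ shows $L(f)\ge m-1$.

\section{Polar charts}\label{sec:chart}
This section describes $Y$ near a general point of an exceptional divisor. Lemma \ref{lem:gauss} reflects the classical fact that the divisor maps onto the projectivised conormal space of its centre. Lemma \ref{lem:order} is a form of Teissier's relation among the orders along a polar curve \cite{T77}, and is close to the strict Thom condition of \cite{HMS84}, \cite{Pa93}. We prove both in the form that we need.

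Fix an exceptional divisor $E$ and write $a=a_E$, $b=b_E$. We have $\omega=-df(x)$ on $E$, so the map $(x,\psi)\colon E\to U\times\bP^{n-1}$ is finite. The \textit{centre} $Z=x(E)$ is an irreducible analytic subset of $U$. Let $e$ be its codimension in $U$. Then $1\le e\le n$ since $\dim E=n-1$.

\begin{definition}\label{def:general}
A point $q\in E$ is \textit{general} if
\begin{enumerate}
\item\label{itm:general_smooth}
$Y$ and $E$ are smooth at $q$, and the sets $\{f=0\}$, $\{\sigma=0\}$ and $\pi^{-1}(\Sing T)$ are contained in $E$ near $q$,
\item
$Z$ is smooth at $x(q)$, and $E\to Z$ is a submersion at $q$,
\item\label{itm:general_immersion}
$(x,\psi)\colon E\to U\times\bP^{n-1}$ is an immersion at $q$.
\end{enumerate}
\end{definition}

These conditions hold outside a nowhere dense closed analytic subset of $E$. Take a general point $q$ and set $p=x(q)$. We choose affine coordinates $x=(x',x'')\in\bC^e\times\bC^{n-e}$ centred at $p$ such that $T_pZ=\{x'=0\}$, and use the dual coordinates for covectors. There exists a local equation $u$ of $E$ at $q$ with $f=u^b$. We complete $u,x''$ to coordinates $(u,s,x'')$ of $Y$ centred at $q$, where $s=(s_1,\ldots,s_{e-1})$. Then $\sigma=u^a\xi$ for a nowhere vanishing vector $\xi=(\xi',\xi'')$, and (\ref{eqn:df}) becomes
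\begin{align}\label{eqn:contact}
\xi\cdot dx=bu^{b-a-1}du.
\end{align}

We call the germ $S=\{x''=0\}\subset Y$ at $q$, with the coordinates $(u,s)$, a \textit{polar chart}. Since $Z\cap\{x''=0\}=\{p\}$ near $p$, the map $x'$ vanishes on $E\cap S$. It does not vanish identically on $S$ because $f$ does not. Hence on $S$ we can write
\begin{align*}
x'=u^cy,\qquad c\ge1,
\end{align*}
where $y\colon S\to\bC^e$ is holomorphic and not identically zero on $E\cap S$.

\begin{lemma}\label{lem:gauss}
We have $\xi''=0$ on $E\cap S$, and $[\xi']\colon E\cap S\to\bP^{e-1}$ is a local isomorphism.
\end{lemma}

\begin{proof}
By (\ref{eqn:contact}), the form $\xi\cdot dx$ restricts to zero on $E$. As $E\to Z$ is a submersion, $\xi$ annihilates $T_pZ$ at each point of $E\cap S$, that is, $\xi''=0$. The map $x$ is constant on $E\cap S$, so $[\xi']$ is an immersion there by Definition \ref{def:general}(\ref{itm:general_immersion}). Both sides have dimension $e-1$.
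\end{proof}

\begin{lemma}\label{lem:order}
We have $c=b-a$, and $\xi'\cdot y=b/c$ on $E\cap S$.
\end{lemma}

\begin{proof}
Restrict (\ref{eqn:contact}) to $S$. The coefficients of $ds_j$ and $du$ give
\begin{align*}
\xi'\cdot\frac{\partial y}{\partial s_j}=0,\qquad
\xi'\cdot\Bigl(cy+u\frac{\partial y}{\partial u}\Bigr)=bu^{b-a-c}.
\end{align*}
The second equality shows $c\le b-a$, and it proves the lemma if $c=b-a$. Suppose $c<b-a$. Then $\xi'\cdot y=0$ on $E\cap S$. Differentiating in $s_j$ and using the first equality, we obtain $(\partial\xi'/\partial s_j)\cdot y=0$ on $E\cap S$. By Lemma \ref{lem:gauss}, the vectors $\xi',\partial\xi'/\partial s_1,\ldots,\partial\xi'/\partial s_{e-1}$ form a basis of $\bC^e$. Thus $y=0$ on $E\cap S$, a contradiction.
\end{proof}

The next corollary is an instance of Teissier's idealistic Bertini theorem. It will be used only in Section \ref{sec:ext}.

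\begin{corollary}\label{cor:section}
Let $n\ge2$ and $0\neq f\in\fm^2$. Then $L(f|_H)\le L(f)$ for a general hyperplane $H$ through $0$.
\end{corollary}

\begin{proof}
Here $X=U$, and we identify $T$ with $U$. The fibre $\pi^{-1}(0)$ is compact of dimension at most $n-1$. Outside a closed analytic subset $R$ of dimension at most $n-2$, each of its points is a general point of an exceptional divisor with centre $\{0\}$. Take $H=\{v\cdot x=0\}$ such that $[v]\notin\psi(R)$ and $f|_H\neq0$. It suffices to show $|df|\le C|df|_H$ on $H$ near $0$.

If this fails, then there exists a sequence of points $x_j\in H$ tending to $0$ such that $df(x_j)\neq0$ and $[df(x_j)]$ tends to $[v]$. A subsequence of their lifts to $Y$ converges to a point $q\in\pi^{-1}(0)$ with $\psi(q)=[v]$. Then $q\notin R$, so we have a polar chart at $q$ with $e=n$. On it $v\cdot x=u^c(v\cdot y)$, and $v\cdot y(q)\neq0$ by Lemma \ref{lem:order}. The lifts have $u\neq0$, which contradicts $v\cdot x_j=0$.
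\end{proof}

\section{Discreteness}\label{sec:discrete}
We shall bound the numerator and the denominator of $L_X(f)$ by a counting problem in which $f$ no longer appears. Fix an integer $d\ge0$. A \textit{datum of degree $d$} consists of an integer $1\le e\le n$, affine coordinates $(x',x'')\in\bC^e\times\bC^{n-e}$ of $\bC^n$, a polynomial $P(x)$ of degree at most $d+1$, a non-zero vector $v\in\bC^e$ and a number $\varepsilon\in\bC$. For such a datum we set $\tau=(\omega_i+\partial P/\partial x_i)_{1\le i\le e}$ and
\begin{align*}
A&:=\{(x,\omega)\in T\mid x''=0,\ \tau=\varepsilon v\},\\
B&:=\{(x,\omega)\in T\mid x''=0,\ \tau\in\bC v,\ v\cdot x'=\varepsilon\}.
\end{align*}

\begin{proposition}\label{prp:count}
Suppose $L_X(f)>0$. Then there exist positive integers $a,c$ with $L_X(f)=a/c$, and a datum of degree $d=\lfloor L_X(f)\rfloor$, such that $A$ has at least $a$ isolated points and $B$ has at least $c$ isolated points.
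\end{proposition}

\begin{proof}
Take $E$ attaining the maximum in (\ref{eqn:max}), and a polar chart $S$ at a general point $q\in E$. We use the notation of Section \ref{sec:chart}. Lemma \ref{lem:order} gives $L_X(f)=a/c$. Let $P$ be the Taylor polynomial of $f$ of order $d+1$ at $p$, and set $v=\xi'(q)$.

The partial derivatives of $f-P$ vanish at $p$ to order at least $d+1$, so on $S$ they are divisible by $u^{c(d+1)}$. Since $c(d+1)>a$, we can write
\begin{align*}
\tau=u^a\eta
\end{align*}
on $S$, where $\eta$ is holomorphic and equals $\xi'$ on $E\cap S$. By Lemma \ref{lem:gauss}, $[\eta]\colon S\to\bP^{e-1}$ is defined near $q$ and restricts to a local isomorphism on $E\cap S$. Hence its fibre $\Gamma$ over $[v]$ is a smooth curve through $q$, on which $u$ is a coordinate. Outside $E$, the condition $\tau\in\bC v$ on $S$ defines exactly $\Gamma$.

On $\Gamma$ we have
\begin{align*}
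\tau=u^a\alpha(u)v,\qquad v\cdot x'=u^c\beta(u)
\end{align*}
with $\alpha(0)=1$, and with $\beta(0)=b/c$ by Lemma \ref{lem:order}. Thus for small $\varepsilon\neq0$, the equations of $A$ have exactly $a$ solutions in a fixed small neighbourhood of $q$ in $Y$ outside $E$, and those of $B$ have exactly $c$. By Definition \ref{def:general}(\ref{itm:general_smooth}), $\pi$ maps the complement of $E$ in this neighbourhood isomorphically onto an open subset of $T$. These solutions are therefore distinct isolated points of $A$ and $B$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Fix a representative of $X$ in an open set $U_0$, with conormal space $T_0$, and an open ball $U_1$ about $0$ which is relatively compact in $U_0$. For every $f$ we may take $U\subset U_1$. Since $T_0$ is a cone in the variable $\omega$, its closure in $U_0\times\bP^n$ is analytic. Hence $T_1=T_0\cap(U_1\times\bC^n)$ is globally subanalytic.

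For fixed $d$, the data of degree $d$ depend on finitely many parameters. The sets $A$ and $B$ formed in $T_1$ are thus the fibres of finitely many globally subanalytic families. By the uniform finiteness theorem \cite{vdD86}, the number of connected components of a fibre in such a family is bounded. We obtain a bound $N_d$ which depends only on $T_1$ and $d$.

As $T$ is open in $T_1$, Proposition \ref{prp:count} shows that every non-zero value of $L_X(f)$ in $[d,d+1)$ has the form $a/c$ with $1\le a,c\le N_d$. There are finitely many such numbers for each $d$, and the theorem follows.
\end{proof}

When $X$ is algebraic, the bound is effective and independent of the point of $X$.

\begin{theorem}\label{thm:algebraic}
Let $X\subset\bC^n$ be a reduced algebraic set of pure positive dimension, and $\delta$ the degree of its conormal space in $\bC^{2n}$. Let $f$ be a holomorphic germ at a point of $X$ which vanishes at that point but on no branch of $X$. If $L_X(f)>0$, then $L_X(f)=a/c$ for some positive integers
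\begin{align*}
a\le\delta D^n,\qquad c\le\delta D^{n-1},
\end{align*}
where $D=\max\{1,\lfloor L_X(f)\rfloor\}$.
\end{theorem}

\begin{proof}
We form $A$ and $B$ in the whole conormal space. The set $A$ is cut out by linear equations and $e$ equations of degree at most $D$. The set $B$ is cut out by linear equations and $e-1$ equations of degree at most $D$. By B\'ezout's inequality \cite[Example 8.3.1]{Fu98}, they have at most $\delta D^e$ and $\delta D^{e-1}$ irreducible components respectively. Now apply Proposition \ref{prp:count}.
\end{proof}

Theorem \ref{thm:smooth} is the case $X=\bC^n$, in which $\delta=1$ and $L(f)\ge1$.

\section{Extensions}\label{sec:ext}
We begin with three examples which delimit Theorems \ref{thm:discrete} and \ref{thm:smooth}.

\begin{remark}\label{rmk:real}
Consider $f=x^3+xy^{2l}+y^r$ on $\bR^2$, where $2l<r\le3l$. Set $\rho=x^2+y^{2l}$. Near the origin, $|df|\ge\partial f/\partial x\ge\rho$ and $|f|\le3\rho^{r/2l}$. On the line $x=0$, the function $f$ has order $r$ and $df$ has order $2l$. Hence the real gradient exponent of $f$ is $2l/r$. Every rational number in $[2/3,1)$ occurs in this way.
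\end{remark}

\begin{remark}\label{rmk:unbounded}
For $m\ge1$, consider
\begin{align*}
f_m=y_1x_1^2+2z^mx_1x_2+y_2x_2^2
\end{align*}
on $\bC^5$. Quadratic forms of this kind were used by Fern\'andez de Bobadilla in \cite{FB05}. We have $|x_i|^2\le|df_m|$ and $2f_m=\sum_ix_i\,\partial f_m/\partial x_i$, so $|f_m|\le|df_m|^{3/2}$. As $f_m$ has multiplicity three, $\theta(f_m)=2/3$ for all $m$. The critical locus is $\{x_1=x_2=0\}$, and on it the rank of the Hessian drops along the surface $y_1y_2=z^{2m}$. Thus no two of the $f_m$ are analytically equivalent, although they converge $\fm$-adically.
\end{remark}

\begin{remark}\label{rmk:sharp}
For $n\ge2$ and large $m$, consider the isolated singularity
\begin{align*}
f=x_1^{m+1}x_2+\sum_{i=2}^{n-1}x_i^mx_{i+1}+x_n^m.
\end{align*}
It is weighted homogeneous of degree one. Its smallest weight is that of $x_1$, namely
\begin{align*}
w=\frac{M}{(m+1)m^{n-1}},\qquad M=m^{n-1}-m^{n-2}+\cdots+(-1)^{n-1}.
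\end{align*}
Weighted scaling gives $\theta(f)\le1-w$. The equations $\partial f/\partial x_i=0$ for $i\ge2$ have a solution other than the origin. There $\partial f/\partial x_1=(m+1)x_1^mx_2\neq0$, and $f=wx_1\,\partial f/\partial x_1\neq0$ by Euler's relation. The weighted orbit of this point shows $\theta(f)=1-w$.

Now $M$ is prime to $m$ and congruent to $\pm n$ modulo $m+1$. If $m+1$ is prime to $n$, then $L(f)=1/w-1$ has denominator $M$ in lowest terms. Since $L(f)\sim m$ and $M\sim m^{n-1}$, both bounds in Theorem \ref{thm:smooth} are attained up to a factor tending to one.
\end{remark}

We turn to Theorem \ref{thm:milnor}. Let $B_r\subset\bC^n$ be the closed ball of radius $r$ about $0$. We say that a holomorphic function $g$ is \textit{regular over $w\in\bC$ on $B_r$} if $dg\neq0$ on $B_r\cap g^{-1}(w)$ and $g^{-1}(w)$ is transverse to $\partial B_r$. At a point $x\in\partial B_r$, this means that $dg(x)$ is not a complex multiple of the conjugate vector $\bar x$. If $g$ is regular over all $w$ with $|w|=\rho$, then
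\begin{align*}
g/\rho\colon B_r\cap\{|g|=\rho\}\to S^1
\end{align*}
is a smooth fibre bundle by Ehresmann's theorem for manifolds with boundary. We denote it by $\Phi(g,r,\rho)$. By the same theorem, its isomorphism class does not change when $g$ and $\rho$ vary smoothly with the regularity preserved. The \textit{Milnor fibration} of $f$ is $\Phi(f,r,\rho)$ for $0<\rho\ll r\ll1$, see \cite{Le77}, \cite{M68}. Its fibre is $F_f$.

The next lemma allows us to take a fixed power of $r$ as $\rho$. The estimate in its first step is the one used by Kuiper and Kuo.

\begin{lemma}\label{lem:regular}
Let $0\neq f\in\fm^2$ and $h\in\fm^{k+1}$, and let $\kappa$ be a rational number with $L(f)+1<\kappa<k+1$. Then the following hold for all sufficiently small $r>0$.
\begin{enumerate}
\item\label{itm:regular_f}
$f$ is regular over $w$ on $B_r$ if $0<|w|\le r^\kappa$.
\item\label{itm:regular_family}
$f_t=f+th$ is regular over $w$ on $B_r$ if $|w|=r^\kappa$ and $0\le t\le1$.
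\end{enumerate}
In particular, $\Phi(f+h,r,r^\kappa)$ is isomorphic to the Milnor fibration of $f$.
\end{lemma}

\begin{proof}
Set $\theta=\theta(f)$, so that $\theta<1-1/\kappa$. We first exclude critical points. In (\ref{itm:regular_f}) this follows from (\ref{eqn:gradient}). In (\ref{itm:regular_family}), a point $x$ of the fibre is non-zero and satisfies $|f_t(x)|\ge|x|^\kappa$. Then $|f(x)|\ge|x|^\kappa/2$ for small $r$, and $|x|^{\kappa\theta}\le C|df(x)|$. Since $\kappa\theta<\kappa-1<k$ and $|dh(x)|=O(|x|^k)$, we obtain $df_t(x)\neq0$.

Suppose that the transversality fails for arbitrarily small $r$. By the curve selection lemma for semianalytic sets \cite{Lo65}, there exists a real analytic arc $(x(s),t(s))$ in $\bC^n\times[0,1]$, defined for small $s\ge0$, such that $x(0)=0$ and
\begin{align*}
x\neq0,\qquad df_t(x)=\lambda\bar x,\qquad0<|f_t(x)|\le|x|^\kappa
\end{align*}
for $s>0$, with $\lambda=\lambda(s)\in\bC$. Moreover, either $t=0$ identically, or $|f_t(x)|=|x|^\kappa$ identically.

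Let $c$ and $b$ be the orders in $s$ of $x$ and $f_t(x)$. Then $b\ge c\kappa$. If $t$ is not identically zero, then $b=c\kappa<c(k+1)$. Hence in either case, $t\,h(x)$ and $\dot t\,h(x)$ have order greater than $b$, and $t\,dh(x)$ has order greater than $b-c$. Consider the equality
\begin{align*}
\frac{d}{ds}\bigl(f_t(x)\bigr)=\lambda\,\bar x\cdot\dot x+\dot t\,h(x).
\end{align*}
The left-hand side has order $b-1$, and $\bar x\cdot\dot x$ has order $2c-1$. Thus $|df_t(x)|=|\lambda||x|$ has order $b-c$. It follows that $f(x)$ has order $b$ and $df(x)$ has order $b-c$. Then (\ref{eqn:gradient}) gives $\theta\ge1-c/b\ge1-1/\kappa$, a contradiction.

Finally, $\Phi(f,r,r^\kappa)$ is isomorphic to the Milnor fibration by (\ref{itm:regular_f}), and to $\Phi(f+h,r,r^\kappa)$ by (\ref{itm:regular_family}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:milnor}]
Let $f,g$ be as in (\ref{itm:determinacy}), and choose a rational $\kappa<k+1$ greater than $L(f)+1$ and $L(g)+1$. Apply Lemma \ref{lem:regular} to $f$ with $h=g-f$, and to $g$ with $h=0$. For small $r$, both Milnor fibrations are isomorphic to $\Phi(g,r,r^\kappa)$.

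For (\ref{itm:finite}), consider the vector space of polynomials $Q$ of degree at most $k$ with $Q(0)=0$. Let $W$ be the subset of those which are regular on $B_1$ over all $w$ with $|w|=1$. It is open and semialgebraic, so it has finitely many connected components. The isomorphism class of $\Phi(Q,1,1)$ is constant on each of them. Let $P$ be the Taylor polynomial of $f$ of order $k$ at $0$. By Lemma \ref{lem:regular} with $h=P-f$, the polynomial $Q(x)=r^{-\kappa}P(rx)$ lies in $W$ for small $r$, and $\Phi(Q,1,1)$ is isomorphic to the Milnor fibration of $f$. This proves (\ref{itm:finite}).

We prove (\ref{itm:betti}) first for $i=n-1$, by comparison with a general polynomial as in \cite{ST11}. Move $Q$ slightly in $W$, so that it has degree $k$ and the projective closure of $V=\{Q=1\}$ is smooth and transverse to the hyperplane at infinity. Then $F_f$ is diffeomorphic to $V\cap B_1$. The manifold $V$ is diffeomorphic to $\{x_1^k+\cdots+x_n^k=1\}$, so $\tilde b_{n-1}(V)=(k-1)^n$ by \cite[Theorem 9.1]{M68}.

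The function $|x|^2$ is a strictly plurisubharmonic exhaustion of $V$ with regular value $1$. By the Morse theory of Andreotti and Frankel \cite{AF59}, $V$ is obtained from $V\cap B_1$ up to homotopy by attaching cells of dimension at most $n-1$. Hence $H_n(V,V\cap B_1)=0$, and $\tilde H_{n-1}(F_f)$ injects into $\tilde H_{n-1}(V)$. This gives the bound for $i=n-1$.

For $i<n-1$ we use induction on $n$. By L\^e's theorem \cite{Le73}, for a general hyperplane $H$ through $0$, the fibre $F_f$ is obtained from $F_{f|_H}$ up to homotopy by attaching cells of dimension $n-1$. Thus $\tilde b_i(F_f)\le\tilde b_i(F_{f|_H})$. Since $L(f|_H)<k$ by Corollary \ref{cor:section}, the induction hypothesis applies.
\end{proof}

Our results do not list the exponents which occur in a given dimension. A positive answer to the following question would reduce that problem to the classical case.

\begin{question}
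Let $0\neq f\in\fm^2$. Does there exist $g\in\fm^2$ in the same number of variables, with an isolated critical point, such that $\theta(g)=\theta(f)$?
\end{question}

\end{document}
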